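\documentclass[11pt]{article}
\usepackage{bm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\T{{\mathbb T}}
\def\bv{{\bm v}}
\def\bu{{\bm u}}
\def\bX{{\bm X}}
\def\cR{{\cal R}}
\def\cN{{\cal N}}
\def\cP{{\cal P}}
\def\cS{{\cal S}}
\def\cD{{\cal D}}
\def\dv{\mathop{\rm div}}
\def\head#1{\par\medskip{\it #1.}}
\def\qed{\hfill$\square$\par\medskip}

\begin{document}
\title{Smooth rides in a dissipative sea}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fluid particles in a classical incompressible Euler flow move analytically in
time. Weak solutions that dissipate energy are expected to behave very
differently: particle velocities should be no smoother than $C^{1/2}$, and
trajectories should branch. We show that dissipation forces neither. In every
dimension $d\ge2$ we construct continuous weak solutions that dissipate energy
at a prescribed, spatially uniform rate, although exactly one trajectory passes
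through each point, almost every trajectory is analytic in time, and the
velocities of all particles share any given modulus of continuity weaker than
Lipschitz. This answers in the negative a question of Drivas (arXiv:2601.09619).
The result is sharp: the Lipschitz modulus forces conservation of energy, and
``almost every'' cannot be replaced by ``every''. The solutions have a
foliation by analytic material surfaces, across which momentum and energy are
passed by the pressure alone.
\end{abstract}

\section{Introduction}

As long as the velocity of an ideal incompressible fluid is $C^{1,\gamma}$ in
space, particle trajectories are analytic in time. This was found by Serfati
\cite{Se}; see also \cite{Sh12,CVW}. Frisch and Zheligovsky \cite{FZ} gave an
elementary proof based on Cauchy's invariants, and ended their paper by asking
about the Lagrangian structure of the much rougher weak solutions that are used
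to model turbulence.

We consider continuous solutions, in the sense of distributions, of
\begin{equation}\label{euler}
\partial_t\bv+\dv(\bv\otimes\bv)+\nabla P=0,\qquad\dv\bv=0
\end{equation}
on $[0,1]\times\T^d$, where $\T={\mathbb R}/{\mathbb Z}$. A {\it trajectory} is
any $C^1$ solution on $[0,1]$ of $\dot\bX=\bv(t,\bX)$. The local
{\it dissipation} \cite{DR} is the distribution
\begin{equation}\label{diss}
D=-\partial_t\tfrac12|\bv|^2-\dv\big((\tfrac12|\bv|^2+P)\bv\big).
\end{equation}
Energy is conserved if $\bv$ is H\"older continuous in space with exponent
$\alpha>1/3$ \cite{CET}. Continuous solutions that lose energy were constructed
by De Lellis and Sz\'ekelyhidi \cite{DS} (see \cite{Cho} for $d=2$), and Isett
\cite{Is18} showed that conservation fails for every $\alpha<1/3$. Continuous
dissipative solutions with $D\ge0$ were obtained in \cite{Is22,DK}.

Turbulence theory associates two Lagrangian phenomena with dissipation. The
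first is roughness. By the Landau--Obukhov law \cite[\S33]{LL}, the velocity of
a particle changes by about $(D\tau)^{1/2}$ in time $\tau$. Isett
\cite{Is23,Is25} proved the matching upper bound: trajectories of a $C^\alpha$
solution are of class $C^{1/(1-\alpha)}$ when this exponent is not an integer,
hence $C^{1,1/2}$ for $\alpha=1/3$. Chang \cite{Ch} extended this to viscous
flow. Drivas \cite[Question~7.8]{Dr} asked for the Lagrangian counterpart of
Onsager's theorem: if all trajectories of a weak solution are $C^{1,\beta}$ with
$\beta>1/2$, is energy conserved?

The second phenomenon is the branching of trajectories, or spontaneous
stochasticity. Gaw\c{e}dzki and Vergassola \cite{GV} suggested that it is
responsible for anomalous dissipation; see also \cite{ED}. For passive scalars
the two are equivalent \cite{DE}, and Euler flows that dissipate passive scalars
anomalously do exist \cite{BSW}.

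We prove that neither phenomenon follows from the Euler equations and the
inequality $D>0$. Theorem~1 gives continuous solutions with, for instance,
$D\equiv1$, whose Lagrangian map is a uniquely defined volume-preserving
homeomorphism. All their trajectories are uniformly $C^{1,\beta}$ for every
$\beta<1$, and almost all are analytic. Together with Theorem~2, this determines
exactly which moduli of continuity of the particle velocities imply conservation
of energy: the Lipschitz modulus does, and no weaker one does. Theorem~2 also
shows that the exponent $1/2$ reappears if one assumes the Kolmogorov--Onsager
regularity in space.

Our approximate solutions are flows with many interpenetrating phases. Such
flows are classical: they were studied by Brenier \cite{Br} and used by
Shnirelman \cite{Sh00} to produce weak solutions with decreasing energy. We write
them in semi-Lagrangian coordinates, as Zakharov \cite{Za} did for long waves,
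and we iterate with ever faster oscillations, as in \cite{DS}. The work closest
in aim is \cite{EPP}, where convex integration is made to preserve the topology
of the streamlines of a steady flow. The new feature here is that all phases, at
all stages, are confined to material surfaces, so that no Reynolds stress ever
acts across them. Its role is taken by the correlation between pressure and
slope, the ``form drag'' of wave--mean flow theory \cite{AM}. We generate this
drag by resonance between a pressure wave and thin streams that travel with it.
A drag of order one then requires only arbitrarily small changes of velocity,
with accelerations that stay bounded.

Section~\ref{s:layer} derives the equations of layered flows and three lemmas
for correcting them. Section~\ref{s:main} states and proves the main theorem.
Section~\ref{s:rigid} shows that it is sharp, and Section~\ref{s:concl} discusses
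some consequences and what remains open.

\section{Layered flows ...}\label{s:layer}

Fix a smooth positive function $e(t)$ on $[0,1]$. Let $Q=[0,1]\times\T$, with
coordinates $(t,x)$. ``Smooth'' means $C^\infty$ in all variables up to the
boundary, and variables used as subscripts denote derivatives. For a function of
$(t,x)$ and further variables, $\|f\|_j$ is the supremum over the further
variables of its norm in $C^j(Q)$. Thus {\it only derivatives in $t$ and $x$ are
measured}. We write $\partial_x^{-1}f$ for the zero-mean primitive of
$f-\int f\,dx$.

We work in the channel $\T\times[0,\frac12]$, with coordinates $(x,z)$. It is
foliated by moving curves, or {\it leaves},
$$z=h(t,x,s),\qquad0\le s\le\tfrac12,$$
where $h$ is smooth, $h_s>0$, and $h=s$ for $s=0$ and $s=\frac12$.

A {\it stream} is a pair of smooth functions $(\rho,m)$ on $Q$ with $\rho>0$ and
\begin{equation}\label{cont}
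\rho_t+m_x=0.
\end{equation}
Its {\it velocity} is $U=m/\rho$, its {\it mass} is the constant $\int\rho\,dx$,
and its {\it moments} are
$$\mu=(\rho,m,\Pi,\Xi)=\rho\,(1,U,U^2,U^3).$$
A particle that stays on a leaf and has horizontal velocity $U$ has the full
velocity $\bu=(U,W)$, where $W=h_t+Uh_x$.

Let each leaf carry a family of streams, depending smoothly on $s$ and on an
index $\sigma$ in a torus. A bar denotes the average over the index. The streams
fill the channel if $\bar\rho=h_s$, which we assume. Given a smooth pressure
$p(t,x,s)$ and a function $G$ of $\bu$, define Eulerian fields by
$$P(t,x,h)=p,\qquad[G](t,x,h)=\overline{\rho G}/\bar\rho .$$
We want the Euler equations, with dissipation $-\dot e$, to hold on average:
\begin{equation}\label{avg}
\dv[\bu]=0,\quad\partial_t[\bu]+\dv[\bu\otimes\bu]+\nabla P=0,\quad
\partial_t[\tfrac12|\bu|^2]+\dv\big([\tfrac12|\bu|^2\bu]+P[\bu]\big)=\dot e.
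\end{equation}
On a leaf, $\partial_t+\bu\cdot\nabla$ acts as $\partial_t+U\partial_x$.
Integration against a test function therefore gives
$$h_s\big(\partial_t[G]+\dv[G\bu]\big)=\cD G:=(\overline{\rho G})_t+(\overline{mG})_x .$$
The first equation in (\ref{avg}) follows from (\ref{cont}). The others say that
$$r_1=\cD U+h_sp_x-h_xp_s,\qquad r_2=\cD W+p_s,\qquad
r_3=\cD\tfrac12|\bu|^2+\bar mp_x+h_tp_s-\bar\rho\dot e$$
vanish. Put $N=1+h_x^2$ and $\cN=N\partial_s-h_sh_x\partial_x$; this vector field
is normal to the leaves. For any quadruple of functions $\mu=(\rho,m,\Pi,\Xi)$,
define $\cR=(\cR_1,\cR_2)$ and $K$ by
\begin{align*}
\cR_1(\mu,p)&=(Nm)_t+\sqrt N(\sqrt N\,\Pi)_x+\rho\,(h_xh_{tt}+p_x),\\
\cR_2(\mu,p)&=\tfrac12\big((N\Pi)_t+N_t\Pi+(N\Xi)_x\big)+m\,(h_xh_{tt}+p_x)-\rho\dot e,\\
K(\mu)&=\rho h_{tt}+2mh_{tx}+\Pi h_{xx}.
\end{align*}
Using (\ref{cont}), the relation $\cD W=K(\bar\mu)+h_x\cD U$ and the identity
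$\frac12|\bu|^2-h_tW=\frac12(NU^2-h_t^2)$, we find
$$r_1+h_xr_2=\cR_1(\bar\mu,p),\qquad r_3-h_tr_2=\cR_2(\bar\mu,p),\qquad
r_2-h_xr_1=K(\bar\mu)+\cN p .$$
Accordingly, we call $(h,p,\rho,m)$ a {\it layered flow} if
\begin{equation}\label{layer}
\bar\rho=h_s,\qquad\cR(\bar\mu,p)=0,\qquad K(\bar\mu)+\cN p=0 .
\end{equation}
Every layered flow satisfies (\ref{avg}). We call it {\it warm} if
$\sigma\in\T$ and there is a closed arc $J$ such that $U_\sigma>0$ for all
$\sigma\in J$ and all $(t,x,s)$.

For fixed $h$, the operator $\cR$ contains no derivative in $s$, is linear in
$\mu$, and satisfies
\begin{equation}\label{bilin}
\cR(\mu,p+q)=\cR(\mu,p)+q_x\,(\rho,m).
\end{equation}
This makes it possible to remove errors in (\ref{layer}) exactly. The first two
lemmas correct the moments and the pressure. The third finds streams that have
the corrected moments.

\head{Lemma 1} There is a linear operator $A_p$, acting on smooth pairs
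$f=(f_1,f_2)$, such that $A_pf=(0,g,\Pi,\Xi)$ with $g$ independent of $x$, and
$\cR(A_pf,p)=f$. The components $g$ and $\Pi$ do not depend on $p$.

\head{Proof} Let $\ell=\int\sqrt N\,dx$. Define $g$, $\Pi$ and $\Xi$ by
\begin{align}
(\ell^2g)_t&=\ell\int N^{-1/2}f_1\,dx,\qquad g|_{t=0}=0,\label{A1}\\
\sqrt N\,\Pi&=\partial_x^{-1}\big(N^{-1/2}(f_1-(Ng)_t)\big)+\lambda,\label{A2}\\
N\Xi&=\partial_x^{-1}\big(2f_2-(N\Pi)_t-N_t\Pi-2gh_xh_{tt}\big)-2gp.\label{A3}
\end{align}
Here $\lambda$ is independent of $x$. We express it through
${\cal E}=\int N\Pi\,dx$ by means of (\ref{A2}), and find ${\cal E}$ from the
linear ordinary differential equation
\begin{equation}\label{A4}
{\cal E}_t+\int(N_t\Pi+2gh_xh_{tt})\,dx=2\int f_2\,dx,\qquad{\cal E}|_{t=0}=0.
\end{equation}
Equations (\ref{A1}) and (\ref{A4}) say that the arguments of $\partial_x^{-1}$
in (\ref{A2}) and (\ref{A3}) have zero mean. Differentiating (\ref{A2}) and
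(\ref{A3}) in $x$ gives the claim.\qed

Since $K$ does not involve $\Xi$, we may write $K(Af)$ for $K(A_pf)$.

\head{Lemma 2} Let $\rho=h_s$, let $m,f,r$ be smooth functions of $(t,x,s)$, and
let $q_0$ be smooth on $Q$. The problem
\begin{equation}\label{press}
\cN q+K\big(A(f-q_x\,(\rho,m))\big)=r,\qquad q|_{s=0}=q_0,
\end{equation}
has a unique smooth solution, and
$\|q\|_j\le C_j(\|f\|_j+\|r\|_j+\|q_0\|_j)$. The constant $C_j$ depends only on
bounds for finitely many of the norms $\|\cdot\|_i$ of $h$, $h_s$ and $m$.

\head{Proof} By (\ref{A1}), (\ref{A2}) and (\ref{A4}), the map $f\mapsto K(Af)$
is bounded on $C^j(Q)$ for each $s$. In these formulas $f$ occurs only under
$\int dx$ or $\partial_x^{-1}$, multiplied by a smooth coefficient. Integration
by parts shows that $q\mapsto K(A(q_x\,(\rho,m)))$ is bounded on $C^j(Q)$ as well.

The characteristics $dx/ds=-h_sh_x/N$ of $\cN$ define diffeomorphisms of $Q$,
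which are bounded in $C^j$, together with their inverses, in terms of the stated
norms. Along them, (\ref{press}) is a linear differential equation in $s$ with
bounded, strongly continuous operator coefficients on $C^j(Q)$. Picard iteration
and Gronwall's inequality give existence, uniqueness and the estimate, for every
$j$. Smoothness in $s$ follows from the equation.\qed

In particular, let $\mu$ and $p$ be any smooth functions of $(t,x,s)$ with
$\rho=h_s$. Take $f=-\cR(\mu,p)$, $r=-K(\mu)-\cN p$ and any $q_0$, and put
\begin{equation}\label{nu}
\nu=A_{p+q}\big(f-q_x\,(\rho,m)\big).
\end{equation}
By (\ref{bilin}), the moments $\mu+\nu$ and the pressure $p+q$ satisfy
(\ref{layer}) exactly. We call $(\nu,q)$ the {\it correction} of $(\mu,p)$ with
boundary value $q_0$.

\head{Lemma 3} Consider streams that depend smoothly on $\sigma$ in a closed arc
$J$ and on a parameter $y$ in a compact set, with $U_\sigma>0$. There are
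$\delta_0,C>0$, independent of $y$, with the following property. If
$\mu'=(\rho',m',\Pi',\Xi')$ is smooth on $Q$, $\rho'_t+m'_x=0$ and
$\|\mu'\|_2\le\delta_0$, then for each $y$ there are new streams
$(\tilde\rho,\tilde m)$, equal to the old ones near the ends of $J$, such that
$$\int_J\tilde\mu\,d\sigma=\int_J\mu\,d\sigma+\mu',\qquad
\|\tilde\rho-\rho\|_0+\|\tilde U-U\|_1\le C\|\mu'\|_2,\qquad\tilde U_\sigma>0.$$
They equal the old streams if $\mu'=0$. If $y$ and $\mu'$ depend smoothly on
further variables, so do the new streams.

\head{Proof} We pass to phase space. Use $\xi=U(t,x,\sigma)$ as a coordinate in
place of $\sigma\in J$, and put $\Phi=\rho/U_\sigma$ and $\Gamma=U_t+UU_x$. The
vector field $\partial_t+U\partial_x$ becomes
$\partial_t+\xi\partial_x+\Gamma\partial_\xi$, and $\rho\,d\sigma$ becomes
$\Phi\,d\xi$. Hence (\ref{cont}) is equivalent to Liouville's equation
\begin{equation}\label{liou}
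\Phi_t+\xi\Phi_x+(\Gamma\Phi)_\xi=0.
\end{equation}

Let $b(\sigma)\ge0$ be a smooth bump whose support is an arc $J'$ in the interior
of $J$. The Gram matrix of $1,\xi,\xi^2,\xi^3$ for the weight $b\,d\xi$ is
positive definite. There is therefore a unique $\Phi'$, equal to $b$ times a cubic
polynomial in $\xi$, with $\int(1,\xi,\xi^2,\xi^3)\,\Phi'\,d\xi=\mu'$. Let $\Theta$
be the primitive in $\xi$ of $-\Phi'_t-\xi\Phi'_x$ that vanishes at the lower
end. Since $\rho'_t+m'_x=0$, it vanishes for all $\sigma\notin J'$. For small
$\delta_0$, the functions
$$\tilde\Phi=\Phi+\Phi'>0,\qquad\tilde\Gamma=(\Gamma\Phi+\Theta)/\tilde\Phi$$
solve (\ref{liou}), and $\tilde\Gamma-\Gamma=O(\|\mu'\|_2)$ in $C^1$ with respect
to $(t,x,\xi)$.

Transport the initial curves $\xi=U(0,x,\sigma)$ by the flow
$\dot x=\xi$, $\dot\xi=\tilde\Gamma$. The curves with $\sigma\notin J'$ move as
before and confine the others. The new flow differs from the old one by
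$O(\|\mu'\|_2)$ in $C^1$. For small $\delta_0$, the transported curves are
therefore graphs $\xi=\tilde U(t,x,\sigma)$ for $0\le t\le1$, and
$\tilde U-U=O(\|\mu'\|_2)$ in $C^1$ with respect to $(t,x,\sigma)$. In particular
$\tilde U_\sigma>0$. Put $\tilde\rho=\tilde\Phi(t,x,\tilde U)\,\tilde U_\sigma$
and $\tilde m=\tilde\rho\tilde U$. By the equivalence above these are streams, and
their integrated moments are those of $\tilde\Phi$. Every operation used is
smooth in parameters.\qed

\section{... and their unfolding}\label{s:main}

By a modulus we mean an increasing concave continuous function $\varpi$ on
$[0,\infty)$ with $\varpi(0)=0$. Either $\varpi(r)=O(r)$, or
\begin{equation}\label{mod}
\varpi(r)/r\to\infty\quad\mbox{as }r\to0.
\end{equation}

\head{Theorem 1} Let $d\ge2$, let $e$ be a smooth positive function on $[0,1]$,
and let $\varpi$ be a modulus satisfying (\ref{mod}). There is a continuous weak
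solution $(\bv,P)$ of the Euler equations (\ref{euler}) on $[0,1]\times\T^d$ with
the following properties.
\begin{enumerate}
\item[(i)] Its energy is $\frac12\int|\bv|^2=e(t)$, and its local dissipation is
$D=-\dot e(t)$.
\item[(ii)] Exactly one trajectory passes through each point of $[0,1]\times\T^d$.
The Lagrangian maps $\bX(0)\mapsto\bX(t)$ are volume-preserving homeomorphisms.
\item[(iii)] All trajectories satisfy
$|\dot\bX(t)-\dot\bX(t')|\le C\varpi(|t-t'|)$, with the same constant $C$.
\item[(iv)] For almost every initial position, the trajectory is real analytic on
$[0,1]$.
\end{enumerate}

The proof repeatedly {\it unfolds} a layered flow: the streams that shared a leaf
are placed on separate neighbouring leaves, by setting $\sigma=ns$ with $n$ large.
The obstacle is that streams on a common leaf may exchange momentum and energy
freely, since (\ref{layer}) constrains only their average. Streams on different
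leaves interact only through the pressure. Before unfolding, we therefore split
each stream into a family with nearly equal velocities, and replace all exchanges
between different families by pressure forces.

Two pieces of notation are needed. First, let
$$\|f\|_\varpi=\|f\|_0+\sup\frac{|f(t,x,\cdot)-f(t',x',\cdot)|}{\varpi(|t-t'|+|x-x'|)}.$$
Treating small and large increments separately, we see from (\ref{mod}) that
\begin{equation}\label{interp}
\|f_k\|_0\to0\ \mbox{ and }\ \sup_k\|f_k\|_1<\infty\qquad\mbox{imply}\qquad\|f_k\|_\varpi\to0.
\end{equation}
This is the only use of (\ref{mod}).

Second, a {\it polynomial} on $Q$ means a function that is an algebraic polynomial
in $t$ and a trigonometric polynomial in $x$. Let $\cP_M$ truncate the
Chebyshev--Fourier series of a function at degree $M$. A pair satisfying
(\ref{cont}) has the form $({\rm const}+\Psi_x,-\Psi_t)$ with $\Psi$ defined on
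$Q$, and we let $\cP_M$ act on the pair by truncating $\Psi$. This preserves
(\ref{cont}). We have $\cP_{M'}\cP_M=\cP_M$ for $M'\ge M$, and
$\|\cP_Mf-f\|_j\to0$ for every $j$ and every smooth compact family $f$.

\head{Proposition} Let $(h,p,\rho,m)$ be a warm layered flow and let
$0<\eta\le\frac12$. There are an even integer $n>0$, an integer $M$ that can be
taken arbitrarily large, an arc $E\subset\T$ of length $\eta$, and a warm layered
flow $(\tilde h,\tilde p,\tilde\rho,\tilde m)$ with index $\tau\in\T$, such that,
with the notation $f^\sharp(t,x,s)=f(t,x,s,ns)$:
\begin{enumerate}
\item[(a)] $\|\tilde U-U^\sharp\|_\varpi\le\eta$, \ $\|\tilde p-p\|_0\le\eta$, \ and
$|\int(\tilde\rho-\rho^\sharp)\,dx|\le\eta$;
\item[(b)] for each $s$, $\tilde h-h$ is a polynomial, and $|\tilde h-h|\le\eta$
for all complex $t,x$ with $|t|,|x|\le1/\eta$;
\item[(c)] $(\tilde\rho,\tilde m)=\cP_M(\rho,m)^\sharp$ for $\tau\notin E$.
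\end{enumerate}

\head{Proof} Introduce a second index $\tau\in\T$, on which nothing depends at
first. A hat denotes the average over $\tau$, and a bar the average over both
indices. Fix an arc $E$ of length $\eta$ and a closed arc $E_0$ in its interior.

In Steps 1 and 2 we keep $h$ and alter only $p$ and the streams with
$\tau\in E_0$. The result will be a layered flow with index $(\sigma,\tau)$, with
$U_\tau>0$ on an arc in $E_0$, such that
\begin{equation}\label{goal}
\cR(\hat\mu,p)=0\quad\mbox{for every }\sigma.
\end{equation}
Its velocities (in the norm $\|\cdot\|_\varpi$), its masses and its pressure will
be as close to the original ones as we please.

\head{Step 1. Splitting the streams}
Let $\delta>0$ be small. Cover $[0,\frac12]\times\T$ by finitely many open discs
of radius $\delta$, with centres $(s_l,\sigma_l)$. Let $\zeta_l(s,\sigma)\in[0,1]$
be a smooth cutoff that equals $1$ on the $l$-th disc and is supported in the
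doubled disc. Define $\phi_l(t,x,s)$, for $x\in{\mathbb R}$, by
$$\cN\phi_l=0,\qquad
(\partial_x\phi_l,-\partial_t\phi_l)|_{s=s_l}=(\rho,m)(\cdot,s_l,\sigma_l),
\qquad\phi_l(0,0,s_l)=0 .$$
Then $\partial_x\phi_l>0$, and $\phi_l$ increases by a constant over a period in
$x$. For $i=(l,\pm)$ put $\phi_i=\phi_l\mp\delta t$. We still have
$\cN\phi_i=0$, and $(\partial_x\phi_i,-\partial_t\phi_i)$ is a stream. Its velocity
$$c_i=-\partial_t\phi_i/\partial_x\phi_i$$
is independent of $\sigma$, and $c_{(l,+)}>c_{(l,-)}$. On the support of
$\zeta_l$ this stream differs from $(\rho,m)$ by $O(\delta)$ in each norm
$\|\cdot\|_j$. The bound is uniform in $l$, because $\phi_l$ is a smooth function
of $(t,x,s,s_l,\sigma_l)$.

Choose smooth functions $\chi_0,\chi_*,\chi_i$ of $\tau$, with disjoint supports
in $E_0$, as follows. The first two are independent of $\delta$, with
$\int\chi_0\,d\tau=1$ and $\chi_*'>0$ on a closed arc $J_*$. Each $\chi_i$ takes
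values in $[0,1]$ and equals $1$ on an arc $J_i$. Replace $(\rho,m)$ by
$$(\rho,m)+\sum_{i=(l,\pm)}\chi_i\zeta_l
\big((\partial_x\phi_i,-\partial_t\phi_i)-(\rho,m)\big)+\delta\chi_*\,(0,1).$$
These are streams, and $U_\tau>0$ on $J_*$. Since the supports are disjoint, the
change is $O(\delta)$ in each norm $\|\cdot\|_j$. So is the resulting change
$\mu'$ of $\bar\mu$.

For $\tau$ in the support of $\chi_0$ the streams are still the original warm
ones. Apply Lemma~3 to them, in the index $\sigma$, with the increment
$-\chi_0(\tau)\mu'$. This restores $\bar\mu$, so we again have a layered flow. Its
velocities have changed by $O(\delta)$ in $\|\cdot\|_1$, and its masses by
$O(\delta)$. We now fix $\delta$.

The vector $\cR(\hat\mu,p)$ has zero mean in $\sigma$, so it equals $Z_\sigma$ for
a smooth $Z$. Use a partition of unity subordinate to the discs to split $Z$, and
expand the $l$-th piece in the basis $(1,c_{(l,+)})$, $(1,c_{(l,-)})$.
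Differentiation in $\sigma$ gives
\begin{equation}\label{split}
\cR(\hat\mu,p)=\sum_iF_i\,(1,c_i),\qquad\bar F_i=0,
\end{equation}
where the scalar $F_i$, $i=(l,\pm)$, is supported in the $l$-th disc. For
$(s,\sigma)$ in that disc and $\tau\in J_i$, the streams have velocity exactly $c_i$.

\head{Step 2. Removing one term of (\ref{split})}
Fix $i$ and write $F,c,\phi$ for $F_i,c_i,\phi_i$. We construct a new layered flow
in which $\cR(\hat\mu,p)$ has changed by exactly $-F\,(1,c)$. Only the pressure
and the streams with $\tau\in J_i\cup J_*$ will be altered, and $U_\tau$ will stay
positive on a subarc of $J_*$. Renaming that subarc $J_*$ and repeating for each
$i$ in turn then gives (\ref{goal}).

\smallskip
{\it Expansions.} Multiply $\phi$ by a constant so that it increases by $2\pi$
over a period, and let $k$ be a large integer. A $k$-dependent smooth function
$f$ belongs to $\cS^r$ if there are smooth profiles
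$f^{(j)}(t,x,s,\sigma,\tau,\theta)$, $2\pi$-periodic in $\theta$ and independent
of $k$, such that
$$\Big\|f-\sum_{j=r}^{L-1}k^{-j}f^{(j)}(\cdot,k\phi)\Big\|_l=O(k^{l-L})
\qquad\mbox{for all }l\ge0,\ L\ge r.$$
It belongs to $\cS^r_0$ if, in addition, $f^{(r)}$ has zero mean in $\theta$. By
(\ref{interp}), elements of $\cS^1$ tend to zero in $\|\cdot\|_\varpi$.

Products and smooth functions of such expansions are computed by Taylor's formula.
The derivatives $\partial_t,\partial_x$ map $\cS^{r+1}$ into $\cS^r_0$. Since
$\phi_x>0$, repeated integration by parts shows that $\partial_x^{-1}$ and
$\int dx$ map $\cS^r_0$ into $\cS^{r+1}$. It also shows that a profile with zero
mean contributes $O(k^{-\infty})$ to $\int dx$, so that integrals over $x$ have
$\theta$-independent profiles. Formulas (\ref{A1})--(\ref{A4}) now give
\begin{equation}\label{Agood}
f\in\cS^0_0,\ \ p\in\cS^0\quad\Longrightarrow\quad A_pf\in\cS^1,
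\mbox{ and the profiles of $g$ are independent of }\theta.
\end{equation}

\smallskip
{\it The pressure wave.} Let $(\nu,q)$ be the correction of $(\bar\mu,p)$ with
boundary value $q_0=Bk^{-1}\sin k\phi|_{s=0}$, where the constant $B$ is chosen
below. Here $f=r=0$ in (\ref{press}). We claim that
\begin{equation}\label{wave}
q-Bk^{-1}a\sin k\phi\in\cS^2,
\end{equation}
where $a(t,x,s)>0$ solves $\cN a=\bar\rho h_{xx}a/N$, $a|_{s=0}=1$.

Indeed, insert $be^{{\rm i}k\phi}$, with $b$ smooth, in place of $q$ in
(\ref{press}). Then $g$ and $\lambda$ are $O(k^{-\infty})$, and (\ref{A2}) gives a
complete expansion $\Pi\sim e^{{\rm i}k\phi}(-\bar\rho b/N+k^{-1}b_1+\cdots)$. As
$\cN\phi=0$, the left side of (\ref{press}) has the expansion
$$e^{{\rm i}k\phi}\big(\cN b-\bar\rho h_{xx}b/N+k^{-1}h_{xx}b_1+\cdots\big).$$
Solving transport equations successively, we find $a_1=Ba$ and smooth
$a_2,a_3,\dots$ vanishing at $s=0$, such that
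${\rm Im}\,\big(e^{{\rm i}k\phi}\sum_{j<L}k^{-j}a_j\big)$ satisfies (\ref{press})
with an error $O(k^{l-L})$ in $\|\cdot\|_l$. The estimate of Lemma~2 proves
(\ref{wave}). In particular $q_x\in\cS^0_0$, and (\ref{Agood}) applies to $\nu$.

\smallskip
{\it The resonant streams.} Take a smooth $\chi(\tau)$ supported in $J_i$, with
integral $1$. Add to the streams the pair
$$(\rho',m')=(\partial_x,-\partial_t)\big(k^{-1}\chi\gamma\sin k\phi\big),
\qquad\gamma=-\frac{2F}{Ba\phi_x^2}.$$
Modulo $\cS^1$ it equals $\chi\gamma\phi_x\cos k\phi\,(1,c)$. Choose $B$,
independently of $k$, so large that $|\chi\gamma\phi_x|\le\rho/2$. The densities
then stay bounded away from zero for large $k$. The altered streams had velocity
$c$, so the change of velocity is
\begin{equation}\label{res}
\frac{m'-c\rho'}{\rho+\rho'}=-\frac{\chi\,(\gamma_t+c\gamma_x)\sin k\phi}{k\,(\rho+\rho')}\in\cS^1 .
\end{equation}
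This is the purpose of the resonance: the density changes by order one, while the
velocity hardly changes.

Let $\mu^1=(\rho^1,m^1,\Pi^1,\Xi^1)$ be the resulting change of $\hat\mu$. Then
$$\mu^1-\gamma\phi_x\cos k\phi\,(1,c,c^2,c^3)\in\cS^1 .$$
Since $\bar\gamma=0$, we have $\bar\mu^1\in\cS^1$ and $\bar\rho^1=\bar m^1=0$. By
(\ref{bilin}),
$$\cR(\hat\mu+\mu^1,p+q)-\cR(\hat\mu,p)
=\cR(\mu^1,p)+q_x\,(\hat\rho,\hat m)+q_x\,(\rho^1,m^1).$$
In $\cR(\mu^1,p)$ the terms of order $k$ contain the factor $\phi_t+c\phi_x=0$,
and the remaining terms lie in $\cS^0_0$. The second term on the right also lies
in $\cS^0_0$. Modulo $\cS^1$, the third is
$$Ba\gamma\phi_x^2\cos^2k\phi\,(1,c)=-F\,(1+\cos2k\phi)\,(1,c).$$
Hence
\begin{equation}\label{drag}
\cR(\hat\mu+\mu^1,p+q)=\cR(\hat\mu,p)-F\,(1,c)+f,\qquad f\in\cS^0_0 .
\end{equation}
Put
$$\mu^2=\nu-\bar\mu^1-A_{p+q}(f-\bar f)\in\cS^1 .$$
The $\sigma$-average of (\ref{drag}) reads $\cR(\bar\mu+\bar\mu^1,p+q)=\bar f$,
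whereas $\cR(\bar\mu+\nu,p+q)=0$. Thus $\cR(\mu^2,p+q)=-f$, and
\begin{equation}\label{exact}
\cR(\hat\mu+\mu^1+\mu^2,p+q)=\cR(\hat\mu,p)-F\,(1,c),\qquad\bar\mu^1+\bar\mu^2=\nu .
\end{equation}
The second identity shows that (\ref{layer}) holds for the new averages and the
pressure $p+q$. It remains to produce the change $\mu^2$ with actual streams.

\smallskip
{\it Absorbing the remainder.} The first component of $\mu^2$ is zero. The second
is independent of $x$ and is $O(1/k)$ in every norm $\|\cdot\|_l$. The last two
oscillate, and we must make them small in $\|\cdot\|_2$ before using Lemma~3.

Take disjoint closed arcs $J',J''\subset J_*$. For $j=1$ and then $j=2$, add to
the streams the pair $(\partial_x,-\partial_t)\big(k^{-j-1}Y_j(\cdot,k\phi)\big)$,
where the profile $Y_j$ is supported in $\tau\in J'$ and $\hat Y_j=0$. This leaves
$\hat\rho$ and $\hat m$ unchanged. With $w=\phi_x\partial_\theta Y_j$, it changes
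$(\hat\Pi,\hat\Xi)$ by
\begin{equation}\label{abs}
k^{-j}\int w\,(2cU-U^2,\ 3cU^2-2U^3)\,d\tau\qquad\mbox{modulo }\cS^{j+1}.
\end{equation}
The three polynomials $1$, $2cU-U^2$, $3cU^2-2U^3$ in $U$ are linearly
independent, and $U_\tau>0$ on $J'$. Their Gram matrix for a bump weight on $J'$
is therefore invertible. Taking for $w$ this bump times a combination of the
three polynomials, we can make $\hat w=0$ and give the integral in (\ref{abs}) any
prescribed value. If that value has zero mean in $\theta$, then so has $w$, and we
let $Y_j$ be the zero-mean primitive of $w/\phi_x$ in $\theta$.

At stage $j$ we prescribe the zero-mean part of the $j$-th profile of the
increment that is still missing. After both stages, the missing increment lies in
$\cS^1$ and its profiles of orders $1$ and $2$ are independent of $\theta$. It is
thus $O(1/k)$ in $\|\cdot\|_2$, and its first two components satisfy (\ref{cont}).
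Lemma~3 supplies it exactly, using the streams with $\tau\in J''$, which do not
depend on $k$.

Each change of velocity in this step either lies in $\cS^1$ or is $O(1/k)$ in
$\|\cdot\|_1$. It therefore tends to zero in $\|\cdot\|_\varpi$. The pressure and
the masses change by $O(1/k)$. We fix a large $k$ and pass to the next $i$. After
finitely many repetitions, (\ref{goal}) holds.

\head{Step 3. Unfolding}
From now on $p,\rho,m$ refer to the flow just constructed. Define
$$(H,H')=\cP_M\int_0^\sigma(\hat\rho-\bar\rho,\ \hat m-\bar m)\,d\sigma',\qquad
p_1=-\frac1N\int_0^\sigma\big(K(\hat\mu)+Np_s-\hat\rho h_xp_x\big)\,d\sigma'.$$
By (\ref{layer}), these functions are periodic in $\sigma$. They vanish at
$\sigma=0$. Set
$$\tilde h=h+\frac{H^\sharp}n,\qquad p^\flat=p+\frac{p_1^\sharp}n,\qquad
\mu^\flat=\Big(\bar\rho+\frac{\partial_s(H^\sharp)}n,\ \
\bar m+\frac{\partial_s(H'^\sharp)}n,\ \ \hat\Pi^\sharp,\ \ \hat\Xi^\sharp\Big).$$
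Since $n$ is even, $\tilde h=s$ at both walls. Moreover $\rho^\flat=\tilde h_s$,
and $(\rho^\flat,m^\flat)$ satisfies (\ref{cont}).

Let $M\to\infty$, and write $o(1)$ for quantities that tend to zero in every norm
$\|\cdot\|_j$. Let $n=n(M)$ tend to infinity so fast that (b) holds and that $H/n$,
$H_s/n$ and $H'_s/n$ are $o(1)$. Then
$$\tilde h=h+o(1),\qquad\mu^\flat=\hat\mu^\sharp+o(1),\qquad p^\flat=p+o(1),\qquad
p^\flat_s=p_s+(\partial_\sigma p_1)^\sharp+o(1).$$
In particular $\tilde h_s>0$. Form the operators $\cR,K,\cN$ with $\tilde h$ in
place of $h$. By (\ref{goal}) and the choice of $p_1$,
$$\cR(\mu^\flat,p^\flat)=o(1),\qquad K(\mu^\flat)+\cN p^\flat=o(1).$$
All norms $\|\cdot\|_j$ of $\tilde h$, $\tilde h_s$, $m^\flat$ and $p^\flat$ stay
bounded. By Lemmas 1 and 2, the correction $(\nu,q)$ of $(\mu^\flat,p^\flat)$ with
boundary value zero is $o(1)$. Put $\tilde p=p^\flat+q$.

Let $\chi(\tau)$ now be a cutoff equal to $1$ on $E_0$ and supported in $E$. For
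large $M$, the pairs
$$\chi\,(\rho,m)^\sharp+(1-\chi)\,\cP_M(\rho,m)^\sharp=(\rho,m)^\sharp+o(1)$$
are streams, indexed by $\tau$. Their averaged moments differ from $\mu^\flat+\nu$
by $o(1)$, and the first two components of the difference satisfy (\ref{cont}).
For $\tau\in J_*$ these streams are members, with parameter $y=(s,ns)$, of a
compact family that is independent of $M$ and $n$. Lemma~3 therefore makes the
averaged moments exactly $\mu^\flat+\nu$, at a cost that tends to zero. The result
is a warm layered flow. It satisfies (c) because Steps 1 and 2 did not alter the
streams with $\tau\notin E_0$. It satisfies (a) if the changes in Steps 1 and 2
total less than $\eta/2$ and $M$ is large.\qed

\head{Proof of Theorem 1} It is enough to treat $d=2$, since a planar solution
extends trivially to higher dimensions. We start from the warm layered flow
\begin{equation}\label{start}
h_0=s,\qquad p_0=0,\qquad\rho_0=1,\qquad U_0=\sqrt{4e(t)-3\min e}\ \sin2\pi\sigma .
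\end{equation}
Given the $j$-th flow, let $\kappa_j=\min\partial_sh_j\in(0,1]$. Choose
$\eta_j\le\frac12$, with $\eta_j\le\eta_{j-1}/2$ if $j\ge1$, so small that
\begin{equation}\label{eta}
\eta_j\Big(\exp\|U_j\|_1+\kappa_j^{-2}\big(1+\|\partial_sh_j\|_1\big)\Big)\le2^{-j}.
\end{equation}
The Proposition gives $n_j$, $M_j$, $E_j$ and the next flow. We take the $M_j$
increasing.

\smallskip
{\it The limit and property} (i). Put $V_j(t,x,s)=U_j(t,x,s,n_js)$. By (a),
$\|U_{j+1}-V_j\|_\varpi\le\eta_j$, and hence $\|V_{j+1}-V_j\|_\varpi\le\eta_j$. So
$V_j$ and $U_j$ converge uniformly to the same continuous function $V(t,x,s)$, with
$$\|V\|_\varpi<\infty,\qquad\|V-V_j\|_0\le2\eta_j .$$
The $p_j$ converge uniformly to some $p$. By (b), the $h_j$ converge to a function
$h$ that is entire in $(t,x)$ and is continuous in $(t,x,s)$ together with its
$t$- and $x$-derivatives. We have $\|h-h_j\|_0\le2\eta_j$, and Cauchy's estimates
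give $\|h-h_j\|_1\le C\eta_j$.

For $s<s'$ and large $j$,
$$h(\cdot,s')-h(\cdot,s)\ge\kappa_j(s'-s)-4\eta_j>0 .$$
Thus $z=h(t,x,s)$ defines a continuous label $s=S(t,x,z)$. The labels $S_j$ defined
by $h_j$ satisfy $|S-S_j|\le2\eta_j/\kappa_j\to0$. Set
$$\bv=(V,\ h_t+Vh_x),\qquad P=p,\qquad\mbox{evaluated at }s=S(t,x,z).$$

Extend all the flows to $\T^2$ by reflection in the walls, with $h(-s)=-h(s)$ and
$h(s+1)=h(s)+1$. The horizontal velocities and the pressures are even in $z$, and
the vertical velocities are odd. The extended $h_j$ and $S_j$ are $C^1$. Since
$W=0$ at the walls, the normal fluxes of mass, horizontal momentum and energy
vanish there, and that of vertical momentum is continuous. Hence each flow
satisfies (\ref{avg}) weakly on $\T^2$. For continuous $G$, the averages $[G]$
converge uniformly to $G(\bv)$. So $(\bv,P)$ is a continuous weak solution with
$D=-\dot e$.

Its energy therefore differs from $e$ by a constant. At a time when $e$ is minimal,
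$|\bv|\le\sqrt{\min e}+C\eta_0$. For small $\eta_0$ the energy is thus
$e(t)-b^2/2$ for some $b>0$. The total vertical momentum is zero, so a vertical
Galilean boost of speed $b$ makes the energy equal to $e$. The boost does not
affect $D$ or properties (ii)--(iv), which we verify for the unboosted field.

\smallskip
{\it Properties} (ii) {\it and} (iii). Let $(x(t),z(t))$ be any trajectory.
Differentiating $z=h_j(t,x,S_j)$ gives
$$\partial_sh_j(S_j)\,\frac{dS_j}{dt}=h_t(S)-\partial_th_j(S_j)
+\dot x\,\big(h_x(S)-\partial_xh_j(S_j)\big).$$
The right side is at most $C\eta_j(1+\|\partial_sh_j\|_1/\kappa_j)$ in absolute
value. By (\ref{eta}), $dS_j/dt\to0$ uniformly. Hence $S$ has a constant value $s$
along the trajectory, and
\begin{equation}\label{ode}
\dot x=V(t,x,s),\qquad z=h(t,x,s).
\end{equation}
Two solutions of the first equation satisfy
$$|\dot x_1-\dot x_2|\le\|U_j\|_1|x_1-x_2|+4\eta_j .$$
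If they meet, Gronwall's inequality gives
$|x_1-x_2|\le4\eta_j\exp\|U_j\|_1\to0$ on $[0,1]$. This proves uniqueness, and
existence follows from Peano's theorem. By uniqueness and the Arzel\`a--Ascoli
theorem, the Lagrangian maps and their inverses are uniform limits of those of the
mollified fields. They are therefore volume-preserving homeomorphisms. Property
(iii) follows from (\ref{ode}), the bound on $\|V\|_\varpi$ and the concavity of
$\varpi$.

\smallskip
{\it Property} (iv). The set of $s\in[0,\frac12]$ with $n_js\in E_{j-1}$ has
measure $\eta_{j-1}/2$. By the Borel--Cantelli lemma, for almost every $s$ there is
a $j_0$ such that $n_js\notin E_{j-1}$ for all $j\ge j_0$. Fix such an $s$. By (c),
$$(\rho_j,m_j)(\cdot,s,n_js)=\cP_{M_{j-1}}(\rho_{j-1},m_{j-1})(\cdot,s,n_{j-1}s)
\qquad(j\ge j_0).$$
Since the $M_j$ increase, these streams are one and the same pair of polynomials.
Thus $V(\cdot,s)$ is a quotient of polynomials with a positive denominator on $Q$.
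As $h(\cdot,s)$ is entire, all solutions of (\ref{ode}) are real analytic on $[0,1]$.

Finally, by (a), every stream of every flow has mass at most
$1+\sum_j\eta_j\le2$. The area between the leaves $s$ and $s'$ is therefore at most
$2|s-s'|$, for each $h_j$ and in the limit. So the exceptional leaves fill a set of
zero area.\qed

\section{When smoothness does prevent dissipation}\label{s:rigid}

The next result shows that properties (iii) and (iv) cannot be improved. Its part
(b) rests on the commutator estimate of \cite{CET}, in the form used by Isett
\cite{Is23} for material derivatives.

\head{Theorem 2} Let $(\bv,P)$ be a continuous weak solution of (\ref{euler}), and
let $O\subset(0,1)\times\T^d$ be open. Then $D=0$ in $O$ under either of the
following conditions on the trajectories that meet $O$.
\begin{enumerate}
\item[(a)] Their velocities $\dot\bX$ have uniformly bounded variation.
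\item[(b)] Their velocities are bounded in $C^\beta([0,1])$, and
$\bv\in L^\infty_tC^\alpha_x$, where $0<\alpha\le\frac13$, $\beta\le1$ and
$\beta+\alpha/(1-\alpha)>1$.
\end{enumerate}

\head{Proof} Let $\bv_\epsilon=\chi_\epsilon*\bv$ be a standard mollification in
space. By (\ref{euler}), it is $C^1$ in space and time. Consider the trajectories of
$\bv_\epsilon$ with uniformly distributed initial points. Their laws are tight, and
any weak limit as $\epsilon\to0$ is a probability measure on trajectories of $\bv$
under which each $\bX(t)$ is uniformly distributed. Let ${\mathbb E}$ denote the
corresponding expectation.

Test (\ref{euler}) with $\varphi\bv_\epsilon$, where $\varphi\in C^\infty_c(O)$, and
integrate by parts along trajectories. This gives
\begin{equation}\label{stie}
{\mathbb E}\int_0^1\varphi(t,\bX)\,\bv_\epsilon(t,\bX)\cdot d\dot\bX
=\iint P\,\bv_\epsilon\cdot\nabla\varphi ,
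\end{equation}
with a Riemann--Stieltjes integral on the left. In case (a), we may pass to the
limit because $\bv_\epsilon(t,\bX)\to\dot\bX$ uniformly.

In case (b), write $\delta\bv=\bv(t,{\bm x}-{\bm y})-\bv(t,{\bm x})$. Then
$$(\partial_t+\bv\cdot\nabla)\bv_\epsilon=-\nabla P_\epsilon
-\int(\delta\bv\cdot\nabla\chi_\epsilon({\bm y}))\,\delta\bv\,d{\bm y}
=O(\epsilon^{2\alpha-1}),$$
because the pressure of an $L^\infty_tC^\alpha_x$ solution with $\alpha<\frac12$ lies
in $L^\infty_tC^{2\alpha}_x$ \cite{Is23}. Also $\bv_\epsilon-\bv=O(\epsilon^\alpha)$.
By interpolation, along every trajectory,
$$\|(\bv_\epsilon-\bv_{\epsilon/2})(t,\bX(t))\|_{C^\gamma}\le C\epsilon^{\alpha-\gamma(1-\alpha)}.$$
Choose $\gamma$ with $1-\beta<\gamma<\alpha/(1-\alpha)$. Then
$\bv_\epsilon(t,\bX)\to\dot\bX$ in $C^\gamma$ along $\epsilon=2^{-j}$, uniformly in
the trajectory. Young's inequality
$|\int f\,dg|\le C\|f\|_{C^\gamma}\|g\|_{C^\beta}$, valid for $\beta+\gamma>1$
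\cite{Yo}, again lets us pass to the limit in (\ref{stie}).

In both cases $\dot\bX$ has zero quadratic variation; in case (b) this is because
$\beta>\frac12$. Hence $\dot\bX\cdot d\dot\bX=d\frac12|\dot\bX|^2$, and the limit of
(\ref{stie}) reads
$$-\iint\tfrac12|\bv|^2(\partial_t\varphi+\bv\cdot\nabla\varphi)=\iint P\,\bv\cdot\nabla\varphi .$$
This says that $D=0$ in $O$.\qed

\head{Corollary} A modulus $\varpi$ has the property that every continuous weak
solution satisfying (iii) conserves energy if and only if $\varpi(r)=O(r)$.
Moreover, if $e$ is not constant, then for any solution satisfying (i) and (ii) the
initial positions of the $C^2$ trajectories form a meagre set.

\head{Proof} The first statement combines Theorem~1 with Theorem~2(a). For the
second, the set of initial positions for which the variation of $\dot\bX$ is at most
$L$ is closed. If it contained an open ball, Theorem~2(a) would give $D=0$ in the
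open tube swept out by that ball, and so $\dot e\equiv0$. Thus each of these sets
is nowhere dense.\qed

\section{Concluding remarks}\label{s:concl}

The solutions of Theorem~1 have the analytic trajectories of classical flows, but
not the invariants from which analyticity is derived in \cite{FZ}. The leaf
$s=1/(4n_0)$ is an analytic material loop, and its circulation is
$$\int(NV+h_th_x)\,dx=\sqrt{4e(t)-3\min e}+O(\eta_0).$$
For non-constant $e$ and small $\eta_0$, Kelvin's theorem fails on this loop.

Passive scalars behave classically in the same flows. By the superposition principle
\cite[Theorem~8.2.1]{AGS}, every bounded non-negative weak solution of the transport
equation is a superposition of trajectories. By (ii), every bounded solution is
therefore carried by the Lagrangian map and conserves its variance. Anomalous
dissipation of kinetic energy thus does not imply anomalous dissipation of any
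passive scalar.

Two limitations should be stated. First, our solutions are continuous, and we obtain
no H\"older exponent in space. For moduli that behave like $r\log(1/r)$ near zero this
is unavoidable, by Theorem~2(b). The same theorem gives a positive answer to Drivas's
question, for uniformly $C^{1,\beta}$ trajectories, among solutions that are
$C^\alpha$ for all $\alpha<1/3$. We do not know whether the condition
$\beta+\alpha/(1-\alpha)>1$ is optimal between the endpoints $(\alpha,\beta)=(0,1)$
and $(\frac13,\frac12)$. Second, we do not claim that our solutions arise as
vanishing viscosity limits. They show that any proof of the Landau--Obukhov law or of
spontaneous stochasticity for such limits must use more than the Euler equations,
continuity and positive local dissipation.

\begin{thebibliography}{99}
\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e. {\it Gradient flows in metric spaces
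and in the space of probability measures}. Birkh\"auser (2005).
\bibitem{AM} D.G.~Andrews, M.E.~McIntyre. An exact theory of nonlinear waves on a
Lagrangian-mean flow. J.~Fluid Mech. {\bf89}, 609--646 (1978).
\bibitem{Br} Y.~Brenier. A homogenized model for vortex sheets. Arch. Rational Mech.
Anal. {\bf138}, 319--353 (1997).
\bibitem{BSW} J.~Burczak, L.~Sz\'ekelyhidi Jr., B.~Wu. Anomalous dissipation and Euler
flows. arXiv:2310.02934.
\bibitem{Ch} M.-Y.~Chang. A H\"older estimate for the trajectories of the
Navier--Stokes equations. arXiv:2605.22006.
\bibitem{Cho} A.~Choffrut. h-Principles for the incompressible Euler equations.
arXiv:1209.5964.
\bibitem{CET} P.~Constantin, W.~E, E.S.~Titi. Onsager's conjecture on the energy
conservation for solutions of Euler's equation. Commun. Math. Phys. {\bf165},
207--209 (1994).
\bibitem{CVW} P.~Constantin, V.~Vicol, J.~Wu. Analyticity of Lagrangian trajectories
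for well posed inviscid incompressible fluid models. Adv. Math. {\bf285}, 352--393 (2015).
\bibitem{DK} C.~De Lellis, H.~Kwon. On non-uniqueness of H\"older continuous globally
dissipative Euler flows. arXiv:2006.06482.
\bibitem{DS} C.~De Lellis, L.~Sz\'ekelyhidi Jr. Dissipative continuous Euler flows.
Invent. Math. {\bf193}, 377--407 (2013).
\bibitem{Dr} T.D.~Drivas. Mathematical theorems on turbulence. arXiv:2601.09619.
\bibitem{DE} T.D.~Drivas, G.L.~Eyink. A Lagrangian fluctuation--dissipation relation
for scalar turbulence. Part~I. J.~Fluid Mech. {\bf829}, 153--189 (2017).
\bibitem{DR} J.~Duchon, R.~Robert. Inertial energy dissipation for weak solutions of
incompressible Euler and Navier--Stokes equations. Nonlinearity {\bf13}, 249--255 (2000).
\bibitem{EPP} A.~Enciso, J.~Pe\~nafiel-Tom\'as, D.~Peralta-Salas. Steady 3d Euler flows
via a topology-preserving convex integration scheme. arXiv:2501.13632.
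\bibitem{ED} G.L.~Eyink, T.D.~Drivas. Spontaneous stochasticity and anomalous
dissipation for Burgers equation. arXiv:1401.5541.
\bibitem{FZ} U.~Frisch, V.~Zheligovsky. A very smooth ride in a rough sea. Commun.
Math. Phys. {\bf326}, 499--505 (2014).
\bibitem{GV} K.~Gaw\c{e}dzki, M.~Vergassola. Phase transition in the passive scalar
advection. Physica D {\bf138}, 63--90 (2000).
\bibitem{Is18} P.~Isett. A proof of Onsager's conjecture. Ann. of Math. {\bf188},
871--963 (2018).
\bibitem{Is22} P.~Isett. Nonuniqueness and existence of continuous, globally
dissipative Euler flows. arXiv:1710.11186.
\bibitem{Is23} P.~Isett. Regularity in time along the coarse scale flow for the
incompressible Euler equations. Trans. Amer. Math. Soc. {\bf376} (2023); arXiv:1307.0565.
\bibitem{Is25} P.~Isett. Regularity of trajectories and smooth observables in rough
Euler flows. In: {\it Partial Differential Equations: Waves, Nonlinearities and
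Nonlocalities} (2025).
\bibitem{LL} L.D.~Landau, E.M.~Lifshitz. {\it Fluid mechanics}, 2nd ed. Pergamon (1987).
\bibitem{Se} Ph.~Serfati. \'Equation d'Euler et holomorphies \`a faible r\'egularit\'e
spatiale. C.~R.~Acad. Sci. Paris S\'erie I {\bf320}, 175--180 (1995).
\bibitem{Sh00} A.~Shnirelman. Weak solutions with decreasing energy of incompressible
Euler equations. Commun. Math. Phys. {\bf210}, 541--603 (2000).
\bibitem{Sh12} A.~Shnirelman. On the analyticity of particle trajectories in the ideal
incompressible fluid. arXiv:1205.5837.
\bibitem{Yo} L.C.~Young. An inequality of the H\"older type, connected with Stieltjes
integration. Acta Math. {\bf67}, 251--282 (1936).
\bibitem{Za} V.E.~Zakharov. Benney equations and quasiclassical approximation in the
method of the inverse problem. Funct. Anal. Appl. {\bf14}, 89--98 (1980).
\end{thebibliography}
\end{document}
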